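\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Lsl}{\Lambda\mathfrak{sl}(2,\mathbb C)_\sigma}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Real forms of complex CMC-immersions]
{An elementary classification of the real forms of complex CMC-immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi obtained seven classes of surfaces from real forms of the twisted
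loop algebra $\Lsl$: six classes of constant Gaussian curvature in $\R^3$ and
$\R^{1,2}$, and one of constant mean curvature in $H^3$. We give a short
self-contained proof that uses no Kac--Moody theory. A real form is given by a
hermitian $2\times2$ matrix of Laurent polynomials, and division with remainder
leads to seven normal forms. The six Gaussian curvatures follow from one identity
between $2$-forms. The harmonicity of the Gauss maps and the Weierstrass type
representation are short consequences.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove, by elementary means, the classification of
\emph{integrable surfaces} due to S.-P.~Kobayashi \cite[Theorem 3.3]{K}, together
with the classification of real forms that underlies it
\cite[Theorems 2.10 and 2.11]{K}.

A surface of nonzero constant mean curvature (CMC) or constant Gaussian curvature
(CGC) in $\R^3$ comes with a family of flat connections, from which it is
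recovered by the formulas of Sym and Bobenko \cite{Sym,Bo}. Dorfmeister, Kobayashi
and Pedit \cite{DKP} complexified this picture. Kobayashi then required the complex
connection to take values in a real form of the twisted loop algebra $\Lsl$. He
found CGC surfaces of either sign in $\R^3$, spacelike and timelike CGC surfaces
of either sign in $\R^{1,2}$, and CMC surfaces in $H^3$ with mean curvature less
than $1$ in absolute value.

The proof in \cite{K} has an algebraic and a geometric part. The algebraic part
quotes the theory of real forms of affine Kac--Moody algebras \cite{BBBR,BR} and
Z.~Kobayashi's list of involutions \cite{ZK}. Heintze and Gro\ss{} \cite{HG} found
a more direct classification, valid for all affine types. For Laurent polynomial
loops it still relies on Levstein's theorem on invariant Cartan subalgebras and on
hyperpolar actions. The geometric part of \cite{K} solves the reality conditions in
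each case and then computes both fundamental forms.

We replace the algebraic part by the reduction of a binary hermitian form over
$\C[t,t^{-1}]$. This is special to $\fsl(2,\C)$, but it needs only the Euclidean
algorithm. In the geometric part we work over $\C$ and compare two area forms. This
settles the six CGC cases at once, with no normal form for the connection and no
fundamental forms.

The ingredients have precedents. Recovering the ring of functions from a loop
algebra as its centroid is standard \cite{P,BN}. The reduction is modelled on that of
Lagrange and Gauss for binary forms; for hermitian matrices over polynomial rings see
\cite{Dj}. The comparison of area forms is the mechanism behind Lelieuvre's formula
\cite{Bu}, of which Kokubu \cite{Ko} has given a version covering three of the six
cases. The computation in $H^3$ is a short form of those in \cite{BB,K,DIK}. Our
contribution is to show that these tools suffice for the whole classification.

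The paper is organized as follows. Section~\ref{sc:framings} records two formulas
for framings, and Section~\ref{sc:forms} classifies the real forms,
Theorem~\ref{thm:forms}. There we also correct one point of \cite{K}: the seven real
forms and the seven classes of surfaces do not correspond one to one,
Remark~\ref{rem:s3}. Section~\ref{sc:surfaces} proves the main result,
Theorem~\ref{thm:main}; from Section~\ref{sc:forms} it uses only the list
\eqref{eq:inv}. The Gauss maps are treated in Section~\ref{sc:gauss}, and the
Weierstrass type representation in Section~\ref{sc:dpw}.

\section{Preliminaries}

We write $X^*=\bar X^t$, and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices,
so that $\sigma_3=\diag(1,-1)$. A dot denotes $\lambda\partial_\lambda$.

\subsection{Complex extended framings}\label{sc:framings}
Let $M$ be a connected real surface with a base point $p_0$, and let $z,w$ be
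complex functions on $M$ with $dz\wedge dw$ nowhere zero. A \emph{framing} is a
smooth map $F:M\times\C^*\to SL(2,\C)$, holomorphic in $\lambda\in\C^*$, such that
$F(p_0,\lambda)=\id$ and
\begin{equation}\label{eq:alpha}
 \alpha:=F^{-1}dF=\begin{pmatrix}\theta&\beta\\ \gamma&-\theta\end{pmatrix},
 \qquad
 \begin{aligned}
 \beta&=\lambda^{-1}a\,dz+\lambda b'\,dw,\\
 \gamma&=\lambda^{-1}b\,dz+\lambda a'\,dw,
 \end{aligned}
\end{equation}
where $\theta,a,a',b,b'$ do not depend on $\lambda$ and $aa'$ is nowhere zero.
We also fix a constant $H\in\C^*$.

The \emph{complex extended framing} of a complex CMC-immersion with metric
$e^u dz\,dw$, mean curvature $H$ and Hopf differentials $Q\,dz^2$, $R\,dw^2$ is the
case
\[
 \theta=\tfrac14(u_zdz-u_wdw),\quad a'=-a=\tfrac12He^{u/2},\quad
 b=Qe^{-u/2},\quad b'=-Re^{-u/2}.
\]
In \cite{K} it is restricted to the slice $M=\{w=\bar z\}$ or $M=\{z,w\in\R\}$.
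We shall not need these special values.

Put $\{\xi,\zeta\}:=F\left(\begin{smallmatrix}0&\xi\\ \zeta&0\end{smallmatrix}\right)F^{-1}$.
From $dF=F\alpha$ we get
\begin{equation}\label{eq:diff}
 d(\dot FF^{-1})=F\dot\alpha F^{-1}=\{\dot\beta,\dot\gamma\},\qquad
 d(\tfrac12F\sigma_3F^{-1})=\{-\beta,\gamma\}.
\end{equation}
The dot changes the sign of the $dz$-terms of $\beta,\gamma$ and keeps the
$dw$-terms. Hence
\begin{equation}\label{eq:wedge}
 -\dot\beta\wedge\dot\gamma=\beta\wedge\gamma=(aa'-bb')\,dz\wedge dw.
\end{equation}
A point is \emph{regular} if $aa'\neq bb'$ there. For a complex extended framing
this means $H^2e^{2u}\ne4QR$. By \eqref{eq:diff} and \eqref{eq:wedge}, it says
precisely that the complex CGC map $-\frac{i}{2H}\dot FF^{-1}$ is an immersion at
that point.

\subsection{Real forms of the twisted loop algebra}\label{sc:forms}
Let $\Lsl$ be the Lie algebra of $\fsl(2,\C)$-valued Laurent polynomials with
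$g(-\lambda)=\sigma_3g(\lambda)\sigma_3$. This is the algebra to which the
Kac--Moody results quoted in \cite{K} apply, and $\alpha$ takes values in it. Its
real forms are the fixed algebras of its semi-linear involutions. Two real forms are
isomorphic exactly when their involutions are conjugate under a $\C$-linear
automorphism. With $D=\diag(1/\sqrt i,\sqrt i)$, the involutions of \cite{K} send
$g$ to
\begin{equation}\label{eq:inv}
\begin{aligned}
 \fc_1g&=-g(-1/\bar\lambda)^*, & \fs_1g&=-g(-\bar\lambda)^*,\\
 \fc_2g&=\overline{g(-1/\bar\lambda)}, & \fs_2g&=\overline{g(-\bar\lambda)},\\
 \fc_3g&=-g(1/\bar\lambda)^*, & \fs_3g&=-g(\bar\lambda)^*,\\
 \fc_4g&=-\Ad(D)\,g(i/\bar\lambda)^*,\qquad &
 \fs_3^\circ g&=-\Ad(\diag(\lambda,\lambda^{-1}))\,g(\bar\lambda)^*.
\end{aligned}
\end{equation}
Both $\fs_3$ and $\fs_3^\circ$ are called $\fs_3$ there.

Let $t=\lambda^2$ and $\A=\C[t,t^{-1}]$. This is a principal ideal domain whose
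units are the nonzero monomials. We identify $\Lsl$ with $\fsl(2,\A)$ by
\[
 \begin{pmatrix}x&\lambda y\\ \lambda^{-1}v&-x\end{pmatrix}\longleftrightarrow
 \begin{pmatrix}x&y\\ v&-x\end{pmatrix},\qquad x,y,v\in\A .
\]

\begin{Lemma}\label{lem:aut}
Every linear or semi-linear automorphism $\rho$ of $\fsl(2,\A)$ has the form
$\rho(g)=A\phi(g)A^{-1}$, where $A\in GL(2,\A)$ and $\phi$ is a linear or
semi-linear automorphism of the ring $\A$, applied to each entry.
\end{Lemma}

\begin{proof}
For $f\in\A$, the map $T=\rho\circ f\circ\rho^{-1}$ satisfies $T[X,Y]=[TX,Y]$.
Taking $X=Y=\sigma_3$ gives $T\sigma_3=\phi(f)\sigma_3$ for some $\phi(f)\in\A$.
Taking $X=\sigma_3$ then shows that $T=\phi(f)$ on off-diagonal matrices. These
generate the algebra, so $T=\phi(f)$ everywhere. Thus $\phi$ is a ring
automorphism, and $\rho\circ\phi^{-1}$ is $\A$-linear.

An $\A$-linear automorphism preserves the Killing form $4\Tr XY$. Since
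$2XY=[X,Y]+\Tr(XY)\,\id$, it extends to an automorphism of the associative algebra
of $2\times2$ matrices. Let $e_{jk}$ be the images of the matrix units. Then
$\A^2=e_{11}\A^2\oplus e_{22}\A^2$, and $e_{21}$ maps the first summand
isomorphically onto the second. So $e_{11}\A^2$ is free of rank one, with a generator
$\xi$, and we take $A=(\xi,\,e_{21}\xi)$.
\end{proof}

Now let $\rho$ be a semi-linear involution. Then $\phi$ is an involution too, and
we write $f^\dagger=\phi(f)$. Either $t^\dagger=ct$ with $|c|=1$, or $t^\dagger=c/t$
with $c$ real. After rescaling $t$ we have
\[
 t^\dagger=t,\qquad t^\dagger=1/t\qquad\text{or}\qquad t^\dagger=-1/t .
\]
For a matrix put $g^\dagger=\phi(g)^t$. Since $X^t=-\sigma_2X\sigma_2$ for traceless
$X$, Lemma~\ref{lem:aut} gives
\begin{equation}\label{eq:h}
 \rho(g)=-h^{-1}g^\dagger h
\end{equation}
with $h\in GL(2,\A)$ unique up to a unit of $\A$. The condition $\rho^2=\id$ says
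that $h=\epsilon h^\dagger$ for a unit $\epsilon$, and then
$\epsilon\epsilon^\dagger=1$. Conjugating $\rho$ by $\Ad(A)^{-1}$ replaces $h$ by the
\emph{congruent} matrix $A^\dagger hA$.

\begin{Lemma}\label{lem:red}
The matrix $h$ is congruent to a diagonal matrix or to
$J_\epsilon=\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$.
\end{Lemma}

\begin{proof}
Write $h=\left(\begin{smallmatrix}p&r\\ \epsilon r^\dagger&s\end{smallmatrix}\right)$
and $\det h=\epsilon e$, so that
\[
 ps=\epsilon\,(rr^\dagger+e).
\]
The monomial $e$ satisfies $e^\dagger=e$, so it is constant if $t^\dagger=\pm1/t$.
If $t^\dagger=t$, a congruence by $\diag(1,t^k)$ makes its exponent $0$ or $1$. We
now use two congruences that preserve $e$. One interchanges $p$ and $s$. The other,
by $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$, keeps $p$ and replaces
$r$ by $r+pf$.

The \emph{width} of a nonzero Laurent polynomial is its highest exponent minus its
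lowest. It is additive under products. Suppose that $p$ has width $m\ge1$. Dividing
by $p$, we make $r$ a polynomial of degree less than $m$. The exponents of
$rr^\dagger+e$ then lie in $[0,2m-1]$ if $t^\dagger=t$, and in $[1-m,m-1]$ otherwise.
Hence $s$ is zero or has width less than $m$. Interchanging $p$ and $s$ and
repeating, we reach a matrix in which $p$ is a unit or zero.

If $p$ is a unit, $f=-r/p$ makes $h$ diagonal. If $p=0$, then $r$ is a unit, and a
congruence by $\diag(1,r^{-1})$ gives $r=1$. The second move then replaces $s$ by
$s+\epsilon f+f^\dagger$. As $s=\epsilon s^\dagger$, this vanishes for
$f=-s^\dagger/2$.
\end{proof}

\begin{Theorem}\label{thm:forms}
Every semi-linear involution of $\Lsl$ is conjugate to exactly one of
$\fc_1,\fc_2,\fc_3,\fc_4,\fs_1,\fs_2,\fs_3^\circ$.
\end{Theorem}

\begin{proof}
For $h=\diag(1,\delta)$ and $h=J_\epsilon$, formula \eqref{eq:h} sends $(x,y,v)$ to
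$(-x^\dagger,-\delta v^\dagger,-\delta^{-1}y^\dagger)$ and
$(x^\dagger,-\epsilon^{-1}y^\dagger,-\epsilon v^\dagger)$, respectively. Comparison
with \eqref{eq:inv} gives
\[
\begin{array}{c|ccc|ccc|c}
 \rho&\fs_1&\fs_2&\fs_3^\circ&\fc_1&\fc_2&\fc_3&\fc_4\\ \hline
 t^\dagger&t&t&t&1/t&1/t&1/t&-1/t\\
 h&\diag(1,-1/t)&J_1&\id&\diag(1,-1)&J_t&\id&\id
\end{array}
\]

Let $\rho$ be arbitrary, with $\epsilon=ct^k$. From $\epsilon\epsilon^\dagger=1$ we
get $|c|=1$; moreover $k=0$ if $t^\dagger=t$, and $k$ is even if $t^\dagger=-1/t$.
Multiplying $h$ by a unit $f$ multiplies $\epsilon$ by $f/f^\dagger$. So we may assume
that either $\epsilon=1$, or $\epsilon=t$ and $t^\dagger=1/t$. In the second case no
unit satisfies $p=tp^\dagger$, so Lemma~\ref{lem:red} gives $h=J_t$.

If $\epsilon=1$, we may take $h$ diagonal, since $J_1$ is congruent to
$\diag(1,-1)$. Dividing by the first entry gives $h=\diag(1,\delta)$ with a unit
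$\delta=\delta^\dagger$. We may still multiply $\delta$ by $ff^\dagger$ for any
unit $f$. This leaves the following possibilities.
\begin{itemize}
\item If $t^\dagger=t$, then $\delta=\pm1$ or $\delta=\pm1/t$. The substitution
      $t\mapsto-t$ interchanges the last two.
\item If $t^\dagger=1/t$, then $\delta=\pm1$.
\item If $t^\dagger=-1/t$, then $\delta=1$, because $tt^\dagger=-1$.
\end{itemize}
Thus $\rho$ is conjugate to an entry of the table.

By Lemma~\ref{lem:aut}, a conjugation consists of a substitution
$t\mapsto ct^{\pm1}$ and a congruence. It therefore preserves three things. The first
is the topology of the fixed set of the involution $\bar t$, $1/\bar t$ or
$-1/\bar t$ of $\C^*$ that underlies $\dagger$. This set is $\R^*$, $S^1$ or empty,
which separates the three blocks of the table. The second is the parity of the
exponent of $\det h$, which is odd only for $\fs_1$ and $\fc_2$. The third is whether
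$\rho$ induces the compact real form of $\fsl(2,\C)$ at some fixed point. It does for
$\fs_3^\circ$ and $\fc_3$, and does not for $\fs_2$ and $\fc_1$.
\end{proof}

The $\fc_j$ interchange the Borel subalgebras $\mathfrak b^+$ and $\mathfrak b^-$ of
loops with only nonnegative, respectively nonpositive, powers of $\lambda$. So they
give the four almost compact forms. The involutions $\fs_1,\fs_2$ preserve
$\mathfrak b^+$, and $\fs_3^\circ$ maps it to its conjugate by
$\sigma_1\in GL(2,\A)$. So these give the three almost split forms.

\begin{Remark}\label{rem:s3}
The surface theorem of \cite{K}, like ours below, is stated for $\fs_3$ and not for
$\fs_3^\circ$. These two are not conjugate, since $\lambda\mapsto i\lambda$
conjugates $\fs_3$ to $\fs_1$. Moreover $\fs_3^\circ$ fixes no form
\eqref{eq:alpha}, because the upper right entry of $\fs_3^\circ\alpha$ has no
$\lambda^{-1}$-term. Thus the seven classes of surfaces come from six of the seven
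real forms. The classes $(S,1)$ and $(S,3)$ belong to the same real form, evaluated
along the two different axes of the $\lambda$-plane.
\end{Remark}

\section{Real form surfaces}

We say that a framing is of type $(C,j)$ if $\fc_j\alpha=\alpha$, and of type
$(S,j)$ if $\fs_j\alpha=\alpha$. Here the involutions act on the values of $\alpha$
on real tangent vectors of $M$.

\subsection{The seven classes of integrable surfaces}\label{sc:surfaces}
First let $j\in\{1,2,3\}$. Put $\Gamma=S^1$ and $\kappa=i$ for type $(C,j)$, and
$\Gamma=\R^*$ and $\kappa=1$ for type $(S,j)$. Put $\ell=i$ for $j=1,3$, and
$\ell=1$ for $j=2$. For $\lambda\in\Gamma$, the Sym formula and the Gauss map are
\begin{equation}\label{eq:sym}
 \varPhi=-\frac{\kappa}{2|H|}\,\dot FF^{-1},\qquad
 N=\frac\ell2\,F\sigma_3F^{-1}.
\end{equation}

On $\Gamma$, both $\fc_j$ and $\fs_j$ act pointwise, by
$X\mapsto-\sigma_3X^*\sigma_3$, $\sigma_3\bar X\sigma_3$ and $-X^*$ for $j=1,2,3$
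respectively. The fixed algebras are
\[
 \mathfrak g_1=\mathfrak{su}(1,1),\qquad
 \mathfrak g_2=\R\sigma_3\oplus\R i\sigma_1\oplus\R\sigma_2,\qquad
 \mathfrak g_3=\mathfrak{su}(2).
\]
The form $\langle X,Y\rangle=-2\Tr XY$ makes $\mathfrak g_3$ into $\R^3$, and
$\mathfrak g_1,\mathfrak g_2$ into $\R^{1,2}$ with signature $(+,-,-)$. For
$\lambda\in\Gamma$, the form $\alpha$ is $\mathfrak g_j$-valued, so $F$ lies in the
connected group $G_j$ with Lie algebra $\mathfrak g_j$. Now
$\kappa\lambda\partial_\lambda$ is a real derivative along $\Gamma$, and
$\ell\sigma_3\in\mathfrak g_j$. Hence $\varPhi$ and $N$ take values in
$\mathfrak g_j$. Since $\langle N,N\rangle=-\ell^2$, the plane $N^\perp$ is spacelike
for $j=1$ and timelike for $j=2$.

The shape operator is $S=-(d\varPhi)^{-1}\circ dN$. With the usual sign convention,
which is that of \cite{K}, the Gaussian curvature is $K=-\det S$ for spacelike
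surfaces in $\R^{1,2}$, and $K=\det S$ otherwise.

\begin{Lemma}\label{lem:flat}
The map $\varPhi$ is an immersion exactly at the regular points. There $N$ is a unit
normal, and $\det S=4|H|^2\ell^2/\kappa^2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:diff},
\[
 d\varPhi=-\frac{\kappa}{2|H|}\{\dot\beta,\dot\gamma\},\qquad
 dN=\ell\{-\beta,\gamma\}.
\]
The two entries of $\{\cdot,\cdot\}$ are linear coordinates on the complexification
of $N^\perp$. So both differentials map into $N^\perp$. In these coordinates their
determinants are the $2$-forms $\frac{\kappa^2}{4|H|^2}\dot\beta\wedge\dot\gamma$ and
$-\ell^2\beta\wedge\gamma$. By \eqref{eq:wedge}, the first is nonzero exactly at the
regular points, and the second is $4|H|^2\ell^2/\kappa^2$ times the first.
\end{proof}

For type $(C,4)$ we view $H^3$ as the set of positive definite hermitian matrices of
determinant $1/4$, with the metric induced by $\langle X,X\rangle=-4\det X$. For
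$\lambda=e^{q/2+i\varphi}$ with $q,\varphi\in\R$, the Sym formula and the normal are
\begin{equation}\label{eq:sym4}
 \varPhi=\tfrac12GG^*,\qquad N=\tfrac12G\sigma_3G^*,\qquad
 \text{where } G=F\diag(e^{q/4},e^{-q/4}).
\end{equation}

\begin{Lemma}\label{lem:hyp}
The map $\varPhi$ in \eqref{eq:sym4} is an immersion into $H^3$ with unit normal $N$
and mean curvature $\frac12\Tr S=-\tanh q$.
\end{Lemma}

\begin{proof}
The equation $\fc_4\alpha=\alpha$ reads $\bar\theta=-\theta$ and
$\beta(\lambda)=i\,\overline{\gamma(i/\bar\lambda)}$. The latter means
$a'dw=\bar a\,d\bar z$ and $b'dw=-\bar b\,d\bar z$. In particular
$dz\wedge d\bar z\neq0$. With $\omega=e^{-i\varphi}a\,dz$ and
$\nu=e^{-i\varphi}b\,dz$, we get
\[
 \tilde\alpha:=G^{-1}dG=
 \begin{pmatrix}\theta&e^{-q}\omega-\bar\nu\\ \nu+e^q\bar\omega&-\theta\end{pmatrix}.
\]
The map $X\mapsto GXG^*$ is an isometry, so the tangent vectors at $\varPhi$
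orthogonal to the unit vector $N$ are the matrices
$G\left(\begin{smallmatrix}0&\zeta\\ \bar\zeta&0\end{smallmatrix}\right)G^*$,
$\zeta\in\C$. Both $d\varPhi=\frac12G(\tilde\alpha+\tilde\alpha^*)G^*$ and
$dN=\frac12G(\tilde\alpha\sigma_3+\sigma_3\tilde\alpha^*)G^*$ have this form. In the
coordinate $\zeta$,
\[
 d\varPhi=(\cosh q)\,\omega,\qquad dN=(\sinh q)\,\omega+\bar\nu .
\]
So $\varPhi$ is an immersion, and $-S$ is $\tanh q$ plus a conjugate-linear map of
$\C$. A conjugate-linear map has real trace zero.
\end{proof}

Inserting the values of $\kappa$ and $\ell$ in Lemma~\ref{lem:flat}, and adding
Lemma~\ref{lem:hyp}, we have proved the main theorem.

\begin{Theorem}\label{thm:main}
Let $F$ be a framing of one of the seven types, for instance one given by the complex
extended framing of a complex CGC-immersion. For every $\lambda$ in the indicated
range, the Sym formula \eqref{eq:sym} or \eqref{eq:sym4} defines the following
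surface.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
 \text{type}&\lambda&\text{surface}&\text{curvature}\\ \hline
 (C,1)&S^1&\text{spacelike in }\R^{1,2}&K=-4|H|^2\\
 (C,2)&S^1&\text{timelike in }\R^{1,2}&K=-4|H|^2\\
 (C,3)&S^1&\text{in }\R^3&K=4|H|^2\\
 (C,4)&|\lambda|=e^{q/2}&\text{in }H^3&\text{mean curvature }-\tanh q\in(-1,1)\\
 (S,1)&\R^*&\text{spacelike in }\R^{1,2}&K=4|H|^2\\
 (S,2)&\R^*&\text{timelike in }\R^{1,2}&K=4|H|^2\\
 (S,3)&\R^*&\text{in }\R^3&K=-4|H|^2
\end{array}
\]
The surface of type $(C,4)$ is immersed everywhere. The others are immersed exactly at
the regular points, hence everywhere if $F$ comes from a complex CGC-immersion.
\end{Theorem}

\begin{Corollary}
For the types $(C,1)$, $(C,3)$ and $(S,2)$, the parallel map
$\varPsi=\varPhi-\frac1{2|H|}N$ is an immersion with constant mean curvature $|H|$.
\end{Corollary}

\begin{proof}
In these cases $\ell=\kappa$. Hence
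$d\varPsi=\frac{\kappa}{|H|}\{\lambda^{-1}a\,dz,-\lambda a'dw\}$, while
$-dN=\kappa\{\beta,-\gamma\}$. In the basis dual to $dz,dw$, both diagonal entries of
$-(d\varPsi)^{-1}\circ dN$ equal $|H|$.
\end{proof}

\subsection{The Gauss maps}\label{sc:gauss}
From now on, as in \cite{K}, $M$ is a domain in $\{w=\bar z\}$ for the types $(C,j)$,
and in $\{z,w\in\R\}$ for the types $(S,j)$. It carries the Riemannian or Lorentzian
conformal structure $dz\,dw$. For $j\le3$, the map $N$ takes values in the quotient
of $G_j$ by its diagonal subgroup, that is, in $H^2$, $S^{1,1}$ or $S^2$. For type
$(C,4)$ the Gauss map is $(\varPhi,N)$. It takes values in the unit tangent bundle
$SL(2,\C)/U(1)$ of $H^3$. Each target has the metric induced by
$\operatorname{Re}\Tr XY$.

\begin{Theorem}
The Gauss map is harmonic for each type $(C,j)$, and Lorentz harmonic for each type
$(S,j)$.
\end{Theorem}

\begin{proof}
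Put $G=F$ for $j\le3$, and $\kappa=i$ for type $(C,4)$. In all cases $G$ is a lift of
the Gauss map, and the diagonal part of $G^{-1}dG$ lies in the isotropy algebra. Let
$\mu$ be the off-diagonal part. Up to a constant factor, the energy is
$\int\operatorname{Re}\Tr(\mu\wedge\star\mu)$. A compactly supported variation
$e^{sX}G$ changes $G^{-1}dG$ to first order by $s\Ad(G^{-1})dX$. So the map is
harmonic if $\Ad(G)\star\mu$ is closed. Since $\star dz=-\kappa\,dz$ and
$\star dw=\kappa\,dw$, this form equals
$\kappa\{\dot\beta,\dot\gamma\}=d(\kappa\dot FF^{-1})$.
\end{proof}

\section{The Weierstrass type representation}\label{sc:dpw}

We conclude by constructing framings from potentials, following \cite{DPW,DKP,K}. Let
\[
 \eta=\sum_{k\ge-1}\lambda^k\eta_k(z)\,dz,\qquad
 \tau=\sum_{k\le1}\lambda^k\tau_k(w)\,dw
\]
be twisted $\fsl(2,\C)$-valued forms, holomorphic in $z$, $w$ and $\lambda\in\C^*$.
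Assume that the upper right entry of $\eta_{-1}$ and the lower left entry of $\tau_1$
have no zeros. Solve $dC=C\eta$ and $dL=L\tau$ with $C=L=\id$ at $p_0\in M$.

We work with twisted $SL(2,\C)$-valued loops on $S^1$ whose Fourier series converge
absolutely. By the inverse function theorem, near $p_0$ there are unique loops
$V_\pm$ close to $\id$ such that
\begin{equation}\label{eq:birk}
 C^{-1}L=V_+^{-1}V_-,\qquad V_+(0)V_-(\infty)=\id,
\end{equation}
where $V_+$ has only nonnegative and $V_-$ only nonpositive powers of $\lambda$. Put
$F=CV_+^{-1}=LV_-^{-1}$. The next result is local, as is the construction in
\cite[Theorem 4.2]{K}.

\begin{Theorem}
If $\fc_j\eta=\tau$, then $F$ is a framing of type $(C,j)$ near $p_0$. If
$\fs_j\eta=\eta$ and $\fs_j\tau=\tau$, then $F$ is a framing of type $(S,j)$ near
$p_0$. In each case the Sym formula yields the surface listed in
Theorem~\ref{thm:main}.
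\end{Theorem}

\begin{proof}
We have
\[
 F^{-1}dF=V_+\eta V_+^{-1}-dV_+\,V_+^{-1}=V_-\tau V_-^{-1}-dV_-\,V_-^{-1}.
\]
So only $\lambda^{-1},\lambda^0,\lambda^1$ occur, and the extreme coefficients are
$\Ad(V_+(0))\eta_{-1}dz$ and $\Ad(V_-(\infty))\tau_1dw$. As $V_+(0)$ and
$V_-(\infty)$ are diagonal, this is the form \eqref{eq:alpha}, with $aa'\ne0$. Solving
$dF=F\alpha$ extends $F$ to all $\lambda\in\C^*$.

Lift the involution $\rho=\fc_j$ or $\fs_j$ to the loop group, replacing $-X^*$ by
$(X^*)^{-1}$, and apply it to \eqref{eq:birk}. The involution $\fc_j$ interchanges $C$
and $L$ and reverses the powers of $\lambda$, so uniqueness gives $\rho V_\pm=V_\mp$.
The involution $\fs_j$ fixes $C$ and $L$ and preserves the powers of $\lambda$, so
$\rho V_\pm=V_\pm$. In both cases $\rho F=F$, and hence $\rho\alpha=\alpha$.
\end{proof}

\end{document}
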